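# A short proof of Guba's density theorem for Thompson's group F

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guba proved that the Cayley graph of Thompson's group $F$ in the generators $x_0,x_1$ has finite subgraphs of average degree arbitrarily close to $3$. We give a short proof directly from the presentation. Our subgraphs consist of $2^N$ disjoint paths and a perfect matching, and their average degree is exactly $3-4/(N+1)$. By a separate argument we raise the best known lower bound for the density from $3.5007\ldots$ to $3.6$.

## 1. Introduction

Let
$$F=\langle x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\rangle .$$
Let $\mathcal C$ be the graph with vertex set $F$ and an *$x_i$-edge* joining $g$ to $x_ig$, for each $g\in F$ and $i\in\{0,1\}$. The map $g\mapsto g^{-1}$ identifies $\mathcal C$ with the right Cayley graph used in [4].

The *density* of a nonempty finite graph is its average degree $\delta=2|E|/|V|$. Write $\bar\delta$ for the supremum of the densities of finite subgraphs of $\mathcal C$. The edge isoperimetric constant of $\mathcal C$ is $4-\bar\delta$.

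Our subject is the leading result of [4].

**Guba's theorem** ([4, Theorem 2]). *There are finite subgraphs $\bar\Gamma_{n,m}$ of $\mathcal C$ such that, for every $n\ge2$,*
$$\lim_{m\to\infty}\delta(\bar\Gamma_{n,m})=\frac{6(n-1)}{2n-1}.$$
*In particular, $\bar\delta\ge3$.*

The other results of [4], on doubling functions, growth and word length, are independent of this one and are not treated here.

### Previous results

Guba builds his graphs by iterating operators on subgraphs of the Cayley graph in infinitely many generators. He passes to limiting automata, and counts their vertices and edges by solving two Catalan-type recurrences. An addendum in the published version modifies the construction to give $\bar\delta>3$; see [6, §2].

The simplest earlier proof I know is that of Belk and Brown ([2, §5.3], with details in [1, §5.3]), which gives $\bar\delta\ge7/2$. They represent elements of $F$ by forest diagrams and take all marked forests with $n$ leaves and height at most $k$. These are counted using the polynomials $\Phi_0=z$, $\Phi_k=z+\Phi_{k-1}^2$. The asymptotic theory of linear recurrences shows that the densities tend to $4-2\xi_k$, where $\xi_k>0$ solves $\Phi_k(\xi_k)=1$. To reach $3$ in this way one needs at least $k=2$.

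By deleting vertices from these sets, Guba [5] obtained $\bar\delta>3.5004$. Prellberg [9] refined this to $\bar\delta>3.50074529$, the best previous bound known to me. In the other direction, $\bar\delta<4$ is equivalent to the non-amenability of $F$, recently proved by OpenAI; see the exposition [8].

### What is new

**Theorem A.** *For every $N\ge1$, the graph $\mathcal C$ has a subgraph $\Gamma_N$ with $(N+1)2^{N-1}$ vertices, consisting of $2^N$ disjoint paths of $x_0$-edges and a perfect matching of their vertices by $x_1$-edges. Hence*
$$\delta(\Gamma_N)=3-\frac4{N+1}.$$

A path may be a single vertex. Lengthening one path gives Guba's theorem in full, with no limit needed.

**Corollary B.** *For every $n\ge2$, the graph $\mathcal C$ has a finite connected induced subgraph of density exactly $6(n-1)/(2n-1)$.*

Section 2 proves both statements from scratch. It uses no diagrams, Catalan numbers, generating functions, recurrences or asymptotic estimates. The $x_1$-edges need no enumeration, since every vertex lies on exactly one of them. The only count used is the number of subsets of a finite set.

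Section 3 is not needed for Guba's theorem. It recovers the bound $7/2$ without coefficient asymptotics and then improves on [5, 9].

**Theorem C.** *We have $\bar\delta\ge18/5$. Equivalently, the edge isoperimetric constant of $\mathcal C$ is at most $2/5$.*

## 2. Proof of Guba's theorem

We use two standard facts (see [3]), and include their proofs.

**Fact 1.** *A finite product $x_0^{a_0}x_1^{a_1}x_2^{a_2}\cdots$ with all $a_i\ge0$ determines its exponents.*

Let $x_i$ act on $[0,\infty)$ on the right, by the homeomorphism with slope $2$ on $[i,i+1]$ and slope $1$ elsewhere. This respects the relations: both $x_jx_i$ and $x_ix_{j+1}$ have slope $2$ on $[i,i+1]\cup[j,j+1]$ and slope $1$ elsewhere. The right derivative of $x_i^{a_i}x_{i+1}^{a_{i+1}}\cdots$ at $i$ is $2^{a_i}$. So we can read off $a_0$, cancel $x_0^{a_0}$, read off $a_1$, and so on.

**Fact 2.** *If $u=x_{i_1}\cdots x_{i_p}$ and $i_j<j$ for all $j$, then $x_1u=ux_{p+1}$.*

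Indeed, apply $x_jx_{i_j}=x_{i_j}x_{j+1}$ for $j=1,\ldots,p$ in turn.

### Proof of Theorem A

Write $[N]=\{1,\ldots,N\}$. For $S\subseteq[N]$, let $x_S$ be the product of the $x_s$, $s\in S$, in increasing order of $s$. Call a pair $(S,t)$ *admissible* if $S\subseteq[N]$, $t\in[N]$ and $t-1\notin S$. There are
$$V=2^N+(N-1)2^{N-1}=(N+1)2^{N-1}$$
admissible pairs. To each of them assign the vertex
$$g(S,t)=x_0^{\,k}\,x_S,\qquad k=\bigl|[t-1]\setminus S\bigr|.$$

*The paths.* Fix $S$. As $t$ increases through its admissible values, $k$ takes the values $0,1,2,\ldots$ in turn. By Fact 1 the $V$ vertices are therefore distinct, and those with a given $S$ form a path of $x_0$-edges. This gives $2^N$ disjoint paths.

*The matching.* Adding $t$ to $S$, or removing it, preserves admissibility and does not change $k$. So it suffices to show that
$$x_1\,g(S,t)=g(S\cup\{t\},t)\qquad\text{when }t\notin S. \tag{1}$$
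Put $L=S\cap[t-1]$. The word $u=x_0^kx_L$ has $t-1$ letters. For $s\in L$ we have $k>|[s]\setminus S|$, because $k$ also counts $t-1$. Thus the letter $x_s$ stands in position $k+|[s]\cap S|>s$ of $u$. Fact 2 applies and gives
$$x_1\,g(S,t)=x_1\,u\,x_{S\setminus L}=u\,x_t\,x_{S\setminus L}. \tag{2}$$
For $t\notin S$ this is (1).

*The density.* The paths have $V-2^N$ edges and the matching has $V/2$. Hence
$$\delta(\Gamma_N)=3-\frac{2^{N+1}}V=3-\frac4{N+1}.\qquad\square$$

In particular, $\bar\delta\ge3$.

### Proof of Corollary B

Take $N=3n-3$. The graph $\Gamma_N$ has $(2N+2)2^{N-2}$ vertices and $(3N-1)2^{N-2}$ edges. Its path for $S=\varnothing$ is $1,x_0,\ldots,x_0^{N-1}$. Extend this path by the next $2^{N-2}$ powers of $x_0$, which are new vertices by Fact 1. The resulting graph has density
$$\frac{6N}{2N+3}=\frac{6(n-1)}{2n-1}.$$
Taking it as $\bar\Gamma_{n,m}$ for every $m$ proves Guba's theorem.

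The graph is connected, because for $S\ne\varnothing$ the matching edge at $g(S,\min S)$ joins the path of $S$ to that of $S\setminus\{\min S\}$.

It is also induced. By Fact 1, no $x_0$-edge between its vertices is missing. For the $x_1$-edges, consider a vertex $g$ not covered by the left side of (1). If $g=g(S,t)$ with $t\in S$, then $x_t$ has exponent $2$ in $x_1g$, by (2). If $g=x_0^k$ with $k\ge N$, then $x_1g=x_0^kx_{k+1}$. In neither case is $x_1g$ a vertex of the graph, by Fact 1. $\square$

**Remark.** In the language of Belk and Brown, the vertices of $\Gamma_N$ are marked forests of right vines. The matching splits the marked tree if it is nontrivial, and otherwise joins it to the next tree. The rule that $t$ may be switched when $t-1$ is absent is the constraint of the East model of Jäckle and Eisinger [7].

## 3. The bound 18/5

This section builds on the marked forests and the recursion $\Phi\mapsto z+\Phi^2$ of Belk and Brown. The new ingredient is to colour the gaps between leaves, which turns the recursion into an inequality between matrices.

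### Marked forests

A *tree* is either a leaf $\bullet$ or an ordered pair $(A,B)$ of trees. A *forest* is a nonempty finite sequence of trees. It is *marked* if one of its trees is distinguished. The following model is due to Belk and Brown [2].

**Lemma 1.** *For each $n$, the marked forests with $n$ leaves can be identified with distinct elements of $F$ so that:*

- *moving the mark to the next tree is left multiplication by $x_0$;*
- *replacing the marked tree $A$ and the next tree $B$ by the marked tree $(A,B)$ is left multiplication by $x_1$.*

*Proof.* Give $\bullet$ the code $(0)$. Obtain the code of $(A,B)$ by concatenating the codes of $A$ and $B$ and adding $1$ to the first entry. By induction, the code of a tree with $\ell$ leaves has $\ell$ entries with sum $\ell-1$, and for $i<\ell$ its first $i$ entries have sum at least $i$. So no code is a proper prefix of another. It follows by induction that a code determines its tree, and then that a concatenation of codes determines its forest.

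Let $(T_1,\ldots,T_r)$ have concatenated code $(a_1,\ldots,a_n)$, with $T_{k+1}$ marked. Assign to it the element $x_0^kx_1^{a_1}\cdots x_n^{a_n}$. This is injective by Fact 1, and the claim about $x_0$ is clear.

Suppose $T_1,\ldots,T_k$ have $p$ leaves in all. Then $u=x_0^kx_1^{a_1}\cdots x_p^{a_p}$ has $p$ letters. For $1\le s\le p$, the sequence $a_1,\ldots,a_{s-1}$ completes at most $k-1$ of the tree codes. Hence each letter $x_s$ of $u$ is preceded by at least $k+a_1+\cdots+a_{s-1}\ge s$ letters. By Fact 2, left multiplication by $x_1$ adds $1$ to $a_{p+1}$, as required. $\square$

### Colours and weights

Fix a finite set of colours. A *colouring* of a forest with $n$ leaves is a word of colours $c_0\cdots c_n$, where the $s$-th leaf lies between $c_{s-1}$ and $c_s$. Its *type* is $(c_0,c_n)$. Subtrees inherit colourings. Thus a coloured tree of type $(i,j)$ is either the leaf $\bullet_{ij}$, or a pair $(A,B)$ of coloured trees of types $(i,k)$ and $(k,j)$ for some $k$.

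A *weight* is a finitely supported function $w\ge0$ on coloured trees such that
$$w((A,B))\le w(A)\,w(B).$$
It defines two matrices: $X_{ij}=w(\bullet_{ij})$, and $P_{ij}$, the total weight of the trees of type $(i,j)$. Call such a pair $(X,P)$ *realizable*. For example, $(X,X)$ is realizable for every $X\ge0$. All matrix inequalities below are entrywise.

**Lemma 2.** *If $(X,P)$ is realizable, then $P\le X+P^2$, and $(X,Q)$ is realizable whenever $P\le Q\le X+P^2$.*

*Proof.* Let $w$ realize $(X,P)$. Put $w^+=w$ on leaves and $w^+((A,B))=w(A)w(B)$. Then $w^+$ is finitely supported, $w\le w^+$, and the matrix of totals of $w^+$ is $X+P^2$. Every $w'$ with $w\le w'\le w^+$ is a weight with leaf matrix $X$, since
$$w'((A,B))\le w(A)w(B)\le w'(A)w'(B).$$
To obtain the totals $Q$, interpolate linearly between $w$ and $w^+$, separately on each type. $\square$

**Lemma 3.** *Let $(X,P)$ be realizable with $P$ symmetric. Suppose $v\ge0$, $v^{\mathsf T}v=1$ and $Pv=v$. Then $\bar\delta\ge4-2\,v^{\mathsf T}Xv$.*

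*Proof.* Take a separate copy of $\mathcal C$ for each word of colours. By Lemma 1, regard the marked forests with that colouring as vertices of that copy.

Fix $R\ge2$. On a marked coloured forest $(T_1,\ldots,T_r)$ of type $(i,j)$ with $r\le R$, put
$$f=v_i\,w(T_1)\cdots w(T_r)\,v_j.$$
Put $f=0$ on all other vertices. Then $f$ has finite support.

Every finite subgraph of our disjoint union satisfies $2|E|\le\bar\delta|V|$. Apply this to the subgraph induced on $\{f>\tau\}$ and integrate over $\tau>0$. We get the usual co-area inequality
$$2\sum_{\text{edges }\{g,h\}}\min(f(g),f(h))\le\bar\delta\sum_g f(g). \tag{3}$$

Put $\varepsilon=v^{\mathsf T}Xv$. For $1\le k\le r\le R$, the forests with $r$ trees and the $k$-th tree marked have total $f$-value $v^{\mathsf T}P^rv=1$. Those whose marked tree is a leaf contribute $v^{\mathsf T}P^{k-1}XP^{r-k}v=\varepsilon$. In particular, $\sum f=\binom{R+1}2$.

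Moving the mark preserves $f$, so the $x_0$-edges contribute at least $\sum_{r=1}^R(r-1)=\binom R2$ to the edge sum in (3). In a forest with at most $R-1$ trees, splitting a marked tree $(A,B)$ does not decrease $f$. So the $x_1$-edges contribute at least $(1-\varepsilon)\binom R2$. Therefore
$$\bar\delta\ge(4-2\varepsilon)\,\frac{R-1}{R+1}.$$
Let $R\to\infty$. $\square$

For $\frac12<\lambda\le1$, let $e(\lambda)$ be the infimum of $v^{\mathsf T}Xv$ over all finite colour sets, all realizable $(X,P)$ with $P$ symmetric, and all unit vectors $v\ge0$ with $Pv=\lambda v$. Lemma 3 gives
$$\bar\delta\ge4-2e(1). \tag{4}$$

Take one colour and $X=\frac14+\eta$, where $0<\eta<\frac14$. Then $X+P^2\ge P+\eta$ for every real $P$. By Lemma 2 we can raise $P$ from $X$ to $\lambda$ in finitely many steps of size at most $\eta$. Hence
$$e(\lambda)\le\tfrac14. \tag{5}$$
Together with (4), this is the Belk–Brown bound $\bar\delta\ge7/2$.

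### Adding a colour

**Lemma 4.** *Let $\frac12<\lambda<\mu\le1$ and $s=(\mu-\lambda)/(2\mu-1)$. Then*
$$e(\mu)\le(1-s)\,e(\lambda)+s\,\lambda(1-\lambda).$$

*Proof.* Take $X,P,v$ as in the definition of $e(\lambda)$. Note that $0<s<\frac12$, and put $b=(2\mu-1)\sqrt{s(1-s)}$. Choose $0<\eta\le\min(b,(1-\lambda)^2)$ and put $y=\lambda(1-\lambda)+\eta$, so that $y\le1-\lambda$. Add one new colour, and define
$$X'=\begin{pmatrix}X&\eta v\\ \eta v^{\mathsf T}&y\end{pmatrix},\qquad 
P_{\beta,d}=\begin{pmatrix}P&\beta v\\ \beta v^{\mathsf T}&d\end{pmatrix}.$$
The pair $(X',P_{\eta,y})$ is realizable: keep the old weights, weight the new leaves according to $X'$, and give weight $0$ to all other trees that use the new colour.

The symmetric matrix $X'+P_{\beta,d}^2$ has upper right block $(\eta+\beta(\lambda+d))v$ and lower right entry $y+\beta^2+d^2$. Apply Lemma 2 repeatedly, in two stages.

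1. For $0\le d\le1-\lambda<\frac12$ we have $d(1-d)\le\lambda(1-\lambda)$, so the lower right entry is at least $d+\eta$. Hence we can raise $d$ from $y$ to $1-\lambda$.
2. For $d=1-\lambda$, the upper right block is $(\beta+\eta)v$. Hence we can raise $\beta$ from $\eta$ to $b$.

So $(X',P_{b,1-\lambda})$ is realizable. The unit vector $v'=(\sqrt{1-s}\,v,\ \sqrt s)$ satisfies $P_{b,1-\lambda}v'=\mu v'$, because
$$\lambda+(2\mu-1)s=\mu=(2\mu-1)(1-s)+1-\lambda.$$
Therefore
$$e(\mu)\le v'^{\mathsf T}X'v'=(1-s)\,v^{\mathsf T}Xv+2\eta\sqrt{s(1-s)}+sy.$$
Let $\eta\to0$ and take the infimum over $X,P,v$. $\square$

A single application, with $\lambda=5/6$ and $\mu=1$, already gives $e(1)\le25/108$ and $\bar\delta>3.537$.

### Proof of Theorem C

Put
$$\gamma=\inf_{1/2<\lambda\le1}\frac{\frac14-e(\lambda)}{(\lambda-\frac12)^2}.$$
This is finite, and it is nonnegative by (5).

Fix $0<\rho<1$. Given $\mu\in(\frac12,1]$, apply Lemma 4 with $\lambda-\frac12=\rho(\mu-\frac12)$, so that $s=(1-\rho)/2$. Since $\frac14-\lambda(1-\lambda)=(\lambda-\frac12)^2$, we obtain
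$$\tfrac14-e(\mu)\ge\frac{(1+\rho)\gamma+1-\rho}{2}\,\rho^2\left(\mu-\tfrac12\right)^2.$$
Divide by $(\mu-\frac12)^2$ and take the infimum over $\mu$. This gives
$$(2-\rho^2-\rho^3)\,\gamma\ge\rho^2(1-\rho),\qquad\text{that is,}\qquad \gamma\ge\frac{\rho^2}{2+2\rho+\rho^2}.$$
Letting $\rho\to1$ yields $\gamma\ge\frac15$. Hence $e(1)\le\frac14-\frac1{20}=\frac15$, and (4) gives $\bar\delta\ge18/5$. $\square$
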